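\documentclass{article}
\usepackage{times,amssymb,amsmath,amsthm,algorithm,algorithmic,typearea}
\typearea{11}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\IP}{\textsc{Imitation Protocol}}
\newcommand{\ramp}{\operatorname{ramp}}
\newcommand{\step}{\operatorname{step}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\floatname{algorithm}{Protocol}

\title{The Convergence Time of Concurrent Imitation in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the concurrent imitation protocol of Ackermann, Berenbrink, Fischer and Hoefer for atomic symmetric congestion games. In a $(\delta,\epsilon,\nu)$-equilibrium, all but a $\delta$-fraction of the $n$ agents have a latency within roughly an $\epsilon$-fraction of the average. The known bound on the time to reach such a state is $\Oh(d\,\epsilon^{-2}\delta^{-1}\log(\Phi(x_0)/\Phi^*))$, where $d$ is the elasticity of the latency functions and $\Phi$ is Rosenthal's potential.

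Our main result removes the dependence on the potential and lowers the exponent of $1/\epsilon$ from $2$ to $3/2$. For fixed $d$, the expected number of rounds spent outside equilibrium is $\Oh(\log n+\epsilon^{-3/2}(\delta^{-1}+\delta^{-4/5}\sqrt{\log n}))$, in every game and from every initial state. The exponents are optimal: we construct games in which the protocol needs $\epsilon^{-3/2}\delta^{-1}$ rounds up to a polylogarithmic factor. For constant $\epsilon$ and $\delta$, we show that the worst-case time is $\Theta(d^2\log n)$.
\end{abstract}

\section{Introduction}

An agent who does not know its options can still observe other agents and copy those who do better. Ackermann, Berenbrink, Fischer and Hoefer~\cite{ABFH} turned this behavior into a protocol for atomic symmetric congestion games. In every round, each of $n$ agents samples a random agent and adopts its path with a probability proportional to the relative latency gain. The probability is damped by the elasticity $d$ of the latency functions, and gains of at most a threshold $\nu$ are ignored.

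Their main theorem concerns $(\delta,\epsilon,\nu)$-equilibria. It bounds the expected time to reach one from a state $x_0$ by
\begin{equation}\label{eq:old}
\Oh\left(\frac{d}{\epsilon^2\delta}\,\log\frac{\Phi(x_0)}{\Phi^*}\right),
\end{equation}
where $\Phi^*$ is the minimum of Rosenthal's potential $\Phi$. For polynomial latency functions on $m$ edges with coefficients between $a_{\min}$ and $a_{\max}$, this becomes $\Oh(d^2\epsilon^{-2}\delta^{-1}\log(nm\,a_{\max}/a_{\min}))$. The reason is that outside equilibrium the potential falls by an $\Omega(\epsilon^2\delta/d)$-fraction per round. We ask for how long the dynamics can remain this slow.

\subsection{Our Results}

We analyze the same protocol in the same class of games. We call a state \emph{bad} if it is not a $(\delta,\epsilon,\nu)$-equilibrium. (The definition in~\cite{ABFH} needs a small correction, which we explain in Section~\ref{sec:def}.) Our upper bounds count all bad rounds, so they also bound the time until the first equilibrium.

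Our first result (Section~\ref{sec:general}) is that after $\Oh(d^2\log n)$ rounds in expectation, the potential plus $n\nu$ is within a factor $2^{\Oh(d)}$ of the least value that imitation can still reach. Hence, there are $\Oh(d^2\log n+d^2\epsilon^{-2}\delta^{-1})$ bad rounds. This bound does not depend on the magnitude of the latencies, and the logarithm is added rather than multiplied.

Our main result (Theorem~\ref{thm:main}) improves this to
\[
\Oh\left(d^2\log n+\frac{d^2}{\epsilon^2\delta}\cdot\min\left\{1,\ \sqrt{d\epsilon}\,\bigl(1+\delta^{1/5}\sqrt{\log n}\bigr)\right\}\right).
\]
For fixed $d$, the second term is $\Oh(\epsilon^{-3/2}\delta^{-1})$ whenever $\delta\le(\log n)^{-5/2}$, and it is never larger by more than a factor $\sqrt{\log n}$. The exponent $3/2$ arises as follows. In a bad state with slow progress, the latencies deviate from their average by about $\epsilon$ on average. Paths that will carry at most $R$ agents in the future can then hide at most an $R\epsilon$-fraction of the potential. On a path that will carry more than $R$ agents, a single agent matters by only a $d/R$-fraction, and any larger advantage makes the path grow exponentially. Thus, only a $\sqrt{d\epsilon}$-fraction of the potential can be spent slowly.

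Section~\ref{sec:lower} contains two lower bounds on the time until the first equilibrium. The first is $\epsilon^{-3/2}\delta^{-1}$ up to a polylogarithmic factor. It uses $n\le1/(\epsilon\delta)$ agents and holds whenever $\epsilon$ and $\delta$ are below an inverse polylogarithm of $1/(\epsilon\delta)$. The second is $\Omega(d^2\log n)$ for constant $\epsilon$ and $\delta$, once $n$ is at least a polynomial in $d$.

For polynomial latencies, our bound is always at least as good as the one stated above. If $\Phi(x_0)/\Phi^*$ is small and $n$ or $d$ is large, then (\ref{eq:old}) can be better. We recover it in Corollary~\ref{cor:old}.

\subsection{Related Work}

Rosenthal~\cite{Ros} introduced congestion games and their potential. Sequential improvement can take exponentially long~\cite{ARV,SV}, but Chien and Sinclair~\cite{CS} prove fast convergence to approximate equilibria in symmetric games with bounded jumps. Concurrent protocols for parallel links are studied in~\cite{BFG,FKS}. Fischer, R\"acke and V\"ocking~\cite{FRV} analyze sampling with damping by the elasticity in the Wardrop model. The closest work is~\cite{ABFH}, and we know of no earlier improvement of~(\ref{eq:old}). We take from it the virtual potential gain, the ordering of agents by migration probability, and the calculation behind Lemma~\ref{lem:bad}.

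Combining convexity of the potential with exponential growth of good strategies is the standard way to analyze multiplicative weights and mirror descent. For such dynamics in congestion games, see~\cite{KPT,KDB,CL}. Celis, Krafft and Vishnoi~\cite{CKV} and Lazarsfeld and Alistarh~\cite{LA} bound the regret of finite populations that copy each other in bandit problems. In our setting every path may be held by one agent, and that agent's moves affect the latencies, so the process need not be close to a continuous limit. Michou, Kontalexi and Fotakis~\cite{MKF} recently obtained last-iterate rates in symmetric congestion games for a different, gradient-based dynamics. Our first lower bound uses edges as threshold gates, in the spirit of~\cite{ARV,SV}.

\section{Congestion Games and Imitation Dynamics}

\subsection{Symmetric Network Congestion Games}

There are $n\ge2$ agents, each choosing a path between a common source and sink. Every edge $e$ has a non-decreasing differentiable latency function $\ell_e$ that is positive on $(0,\infty)$. In a state $x$, path $P$ has $x_P$ agents and edge $e$ has load $x_e$. We write $\ell_e=\ell_e(x_e)$, $\ell_e^+=\ell_e(x_e+1)$, and $p_P=x_P/n$. The sums of $\ell_e$ and $\ell_e^+$ over $P$ are $\ell_P$ and $\ell_P^+$. Averages over the agents are written $\av{f}=\sum_Pp_Pf_P$, and
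\[
L=\av{\ell},\qquad L^+=\av{\ell^+},\qquad \Phi(x)=\sum_e\sum_{j=1}^{x_e}\ell_e(j).
\]
A path is \emph{used} if $x_P>0$. We write $y\preceq x$ if every path used in $y$ is used in $x$. Our upper bounds hold for arbitrary sets of edges as strategies.

\subsection{The Elasticity and the Slope of Latency Functions}

The integer $d\ge1$ satisfies $u\,\ell_e'(u)\le d\,\ell_e(u)$ on $(0,n]$. Let $\nu_e=\max_{1\le j\le d}(\ell_e(j)-\ell_e(j-1))$, and let $\nu\ge\sum_{e\in P}\nu_e$ for all $P$. We set $\ell_e(u)=\ell_e(n)$ for $u>n$. This does not affect the protocol and can only enlarge the set of bad states defined below.

For $0<a\le b$ we have
\begin{equation}\label{eq:el}
\ell_e(b)\le(b/a)^d\,\ell_e(a),\qquad \ell_e(b)-\ell_e(a)\le d\,\frac{b-a}{b}\,\ell_e(b).
\end{equation}
The second inequality also holds for $a=0$. Using $\nu_e$ up to load $d$ and (\ref{eq:el}) beyond it, we get for integers $u\ge1$ and $A\ge0$ that
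\begin{equation}\label{eq:jump}
\ell_e(u+A)\le(\ell_e(u)+\nu_e)\exp(2A\min\{1,d/u\}),
\end{equation}
and also $\ell_e(u+1)\le3\ell_e(u)+\nu_e$. Let $H=L+\nu$ and $\Psi=\Phi/n+\nu$. Then $L^+\le3H$, and $\Phi\le nL\le(d+1)\Phi$ by (\ref{eq:el}). Hence, $\Psi\le H\le(d+1)\Psi$.

\subsection{The Imitation Protocol}

The gain of a move from $P$ to $Q$ is $g_{PQ}=\sum_{e\in P\setminus Q}\ell_e-\sum_{e\in Q\setminus P}\ell_e^+$. It satisfies
\begin{equation}\label{eq:g}
\ell_P-\ell_Q^+\le g_{PQ}\le\min\{\ell_P-\ell_Q,\ \ell_P^+-\ell_Q^+\}.
\end{equation}
Let $\hat g_{PQ}=g_{PQ}$ if $g_{PQ}>\nu$, and $\hat g_{PQ}=0$ otherwise. Fix a constant $0<\lambda\le10^{-3}$ and put $\eta=\lambda/d$. The letters $c$ and $C$ denote positive constants that may depend on $\lambda$.

\begin{algorithm}[htbp]
\caption{The \IP\ of~\cite{ABFH}: one round for an agent on path $P$.}
\begin{algorithmic}
\STATE Draw one of the $n$ agents uniformly at random, and call its path $Q$.
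\STATE Move to $Q$ with probability $\eta\,\hat g_{PQ}/\ell_P$.
\end{algorithmic}
\end{algorithm}

All agents act independently and in parallel. The states satisfy $x(t+1)\preceq x(t)$. We measure the activity in a state by
\[
M=\sum_{P,Q}p_Pp_Q\,\hat g_{PQ},\qquad D_u=\sum_{P,Q}p_Pp_Q\,\frac{\hat g_{PQ}}{\ell_P}\min\{\hat g_{PQ},u\},\qquad D=D_\infty.
\]
The total latency of the agents that move in a round has expectation $\eta nM$. The sum $V$ of their gains has expectation $\eta nD$. By Cauchy--Schwarz, $M\le\sqrt{DL}$.

\subsection{Approximate Equilibria}\label{sec:def}

\begin{definition}
Let $\epsilon,\delta\in(0,1)$. A path $P$ is \emph{expensive} if $\ell_P>(1+\epsilon)L^++\nu$, and \emph{cheap} if $\ell_P^+<(1-\epsilon)L-\nu$. A state is a \emph{$(\delta,\epsilon,\nu)$-equilibrium} if at most $\delta n$ agents use expensive or cheap paths. Otherwise it is \emph{bad}.
\end{definition}

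The arXiv version of~\cite{ABFH} has $\ell_P$ instead of $\ell_P^+$ in the definition of cheap paths, but its proof uses $\ell_P^+$. With $\ell_P$, no finite bound holds. Take two links with latency $\ell(u)=u$ and loads $1$ and $3$, and let $d=\nu=1$. Nobody ever moves, but $1<(1-\epsilon)\frac52-1$ for $\epsilon<1/5$. Our lower bounds hold for both versions.

\section{Imitation Dynamics in Games with General Strategy Spaces}\label{sec:general}

\subsection{The Decrease of the Potential}

The case $w\equiv1$ of the next lemma is essentially Lemma~2 of~\cite{ABFH}. We will need the weights in Section~\ref{sec:count}.

\begin{lemma}\label{lem:drift}
For one round, there is a random variable $F\ge0$ such that $\Delta\Phi\le F-V$ and
\[
\Ex{F\,w(V)}\le22\lambda\,\Ex{V\,w(V)}
\]
for every positive non-increasing function $w$. Moreover, if $A_e^*$ agents enter edge $e$, then $U=\sum_eA_e^*\,\ell_e(x_e+1+A_e^*)$ satisfies $\Ex U\le20\,\eta nM$.
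\end{lemma}

\begin{proof}
Sort all possible moves by non-decreasing relative gain, and execute the realized ones in this order. Fix a move of agent $i$ from $P$ to $Q$, with $I=\hat g_{PQ}/\ell_P>0$. Let $A_e$ and $B_e$ count the earlier realized moves of other agents that enter and leave $e$. Both have expectation at most $\eta Ix_e$. The move changes the potential by at most $F_{iQ}-g_{PQ}$, where
\[
F_{iQ}=\sum_{e\in Q\setminus P}\bigl(\ell_e(x_e+1+A_e)-\ell_e^+\bigr)+\sum_{e\in P\setminus Q}\bigl(\ell_e-\ell_e(x_e-B_e)\bigr).
\]
Let $F$ be the sum of these terms over the realized moves.

Let $\mathbb E'$ denote expectation under the measure with density proportional to $w(V)$, conditioned on the fixed move. Any agent stays with probability at least $1/2$, and letting it stay can only increase $w(V)$. Hence, $j$ given moves of other agents occur together with probability at most $2^j$ times the product of their original probabilities. With $\bar A=\Ex{A_e}$, this gives $\mathbb E'\binom{A_e}{j}\le(2\bar A)^j/j!$. Therefore, $\mathbb E'[A_e(1+\kappa)^{A_e-1}]\le2\bar Ae^{2\kappa\bar A}$ for all $\kappa\ge0$.

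Put $u=x_e+1$ and $1+\kappa=\exp(2\min\{1,d/u\})$. Then $\kappa\bar A\le7\lambda$, and (\ref{eq:jump}) yields
\begin{equation}\label{eq:arr}
\mathbb E'[A_e\,\ell_e(u+A_e)]\le20\,\bar A\,(\ell_e^++\nu_e).
\end{equation}
By (\ref{eq:el}), an edge in $Q\setminus P$ thus contributes at most $20\lambda I(\ell_e^++\nu_e)$ to $\mathbb E'F_{iQ}$. An edge in $P\setminus Q$ contributes at most $d\ell_e\,\mathbb E'B_e/x_e\le2\lambda I\ell_e$. Since $g_{PQ}>\nu$, we have $\sum_{e\in Q\setminus P}(\ell_e^++\nu_e)\le\ell_P$. So $\mathbb E'F_{iQ}\le22\lambda\,g_{PQ}$, and summing over all moves proves the first claim.

Inequality (\ref{eq:arr}) also holds for $A_e^*$ under the original measure. Summing it over the edges, and charging each move with at most $\ell_P$ as above, proves the second claim.
\end{proof}

A bad state has \emph{expensive type} if more than $\delta n/2$ agents use expensive paths. Otherwise more than $\delta n/2$ use cheap paths, and it has \emph{cheap type}. We define its \emph{spread} $s$ by
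\[
s^2=\epsilon^2H^2+\av{(L^+-\ell^+)_+^2}\ \text{ (expensive type)},\qquad s=\epsilon H+\av{(\ell-L)_+}\ \text{ (cheap type)}.
\]

\begin{lemma}\label{lem:bad}
In a bad state, $D_u\ge c\,\delta\,(s^2+\epsilon\nu H)/H$ for all $u\ge ns+\nu$.
\end{lemma}

\begin{proof}
For the expensive type, let $Z_Q=(1+\epsilon)L^+-\ell_Q^+$. On used paths, $Z_Q\le4ns$. If $P$ is expensive and $Z_Q>0$, then $g_{PQ}>Z_Q+\nu$ and $g_{PQ}/\ell_P\ge(Z_Q+\nu)/(7H)$. Hence, $D_u\ge c\delta\av{(Z+\nu)^2\mathbf 1_{Z>0}}/H$. We have $\av{Z_+}\ge\epsilon L^+$ and $Z\le2L^+$, so $\av{\mathbf 1_{Z>0}}\ge\epsilon/2$. It follows that
\[
\av{(Z+\nu)^2\mathbf 1_{Z>0}}\ge\max\left\{\epsilon^2L^2,\av{(L^+-\ell^+)_+^2}\right\}+2\epsilon\nu L+\epsilon\nu^2/2\ge c(s^2+\epsilon\nu H).
\]

For the cheap type, $\nu<L$. Let $Z_P=\ell_P-(1-\epsilon)L$, which is at most $ns$ on used paths. If $Q$ is cheap and $Z_P>0$, then $g_{PQ}>Z_P+\nu$. Hence, $D_u\ge\frac\delta2\av{(Z+\nu)^2\mathbf 1_{Z>0}/\ell}$. By Cauchy--Schwarz, this average is at least $\av{Z_+}^2/L\ge s^2/(9H)$. Since $\ell\le Z+L$, it is also at least $\nu\av{Z_+}/L\ge\epsilon\nu$.
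\end{proof}

Let $\Psi^*(x)=\min_{y\preceq x}\Psi(y)$ and $\Lambda(x)=\ln(\Psi(x)/\Psi^*(x))$. Note that $0\le\Lambda(x)\le\ln(\Phi(x)/\Phi^*)$.

\begin{corollary}\label{cor:old}
The process $\Psi(x(t))$ is a supermartingale, and $\Ex{\sum_t\eta D_t/H_t}\le2\Lambda(x(0))$. The expected number of bad rounds is $\Oh(d\,\Lambda(x(0))/(\epsilon^2\delta))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:drift}, $\Ex{\Delta\Psi}\le-\eta D/2$. Since $\Psi^*$ never decreases and $\Psi\le H$, Jensen's inequality gives $\Ex{\Delta\Lambda}\le-\eta D/(2H)$. In bad states, $D/H\ge c\epsilon^2\delta$.
\end{proof}

\subsection{The Growth of Surviving Paths}

Consider a set of paths used by $N>0$ agents. Its \emph{birth rate} $b$ and \emph{death rate} $\mu$ are the expected numbers of agents entering and leaving the set in one round, divided by $N$. Both are at most $\eta$. The next lemma loses a constant factor on the deaths, but it applies even to a path with one agent.

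\begin{lemma}\label{lem:growth}
Fix a set of paths and $\xi\in(0,1)$. Each of the following holds with probability at least $1-\xi$, simultaneously for all times $T$ at which the set is still used:
\[
\text{(a)}\ \ \sum_{t<T}(b_t/3-11\mu_t)\le\ln(n/\xi),\qquad\qquad\text{(b)}\ \ \sum_{t<T}(\mu_t-b_t)\le\ln(n/\xi).
\]
\end{lemma}

\begin{proof}
The numbers $A$ and $B$ of entering and leaving agents are independent sums of independent Bernoulli variables. Let $N'=N+A-B$. If $N'>0$, then
\[
\frac N{N'}\le\frac N{N+A}\left(1+\frac{2B}N+N\,\mathbf 1_{B>N/2}\right).
\]
Conditioning on each arrival in turn and using Jensen's inequality, $\Ex{A/(N+A)}\ge Nb/(N+1+Nb)\ge b/3$. With $j=\lfloor N/2\rfloor+1$, we have $N\,\mathbb P[B\ge j]\le N(N\mu)^j/j!\le N(2e\mu)^j\le9\mu$. So $\Ex{\mathbf 1_{N'>0}N/N'}\le e^{-b/3+11\mu}$. Also, $\Ex{N'}\le Ne^{b-\mu}$.

Thus, $N_T^{-1}\exp\sum_{t<T}(b_t/3-11\mu_t)$ and $N_T\exp\sum_{t<T}(\mu_t-b_t)$, both set to zero at extinction, are non-negative supermartingales. The maximal inequality proves the lemma.
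\end{proof}

\begin{lemma}\label{lem:rates}
Let $Y>0$ and $\beta=\av{(\min\{\ell,Y\}-z-\nu)_+}>0$. Every used path $P$ with $\ell_P^+\le z$ has $b_P\ge\eta\beta/Y$ and $\mu_P\le\eta M/\beta$.
\end{lemma}

\begin{proof}
An agent with latency $\ell>z+\nu$ gains at least $\ell-z$ by moving to any path $Q$ with $\ell_Q^+\le z$. Its relative gain is at least $(\min\{\ell,Y\}-z)/Y$, which gives the first claim. If a $q$-fraction of the agents use such paths $Q$, then $M\ge q\beta$. By (\ref{eq:g}), agents on $P$ move only to such paths, so $\mu_P\le\eta q$.
\end{proof}

\subsection{Convergence Independent of the Initial Potential}

\begin{theorem}\label{thm:coarse}
From every initial state, the expected time until $\Lambda\le Cd$ is $\Oh(d^2\log n)$.
\end{theorem}

\begin{proof}
We describe two consecutive phases of $\Oh(d^2\log n)$ rounds, each of which succeeds with constant probability. The theorem follows by repeating them.

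\emph{Phase 1: reaching $\Lambda=\Oh(d\log n)$.} Let $h_P=\nu+\sum_{e\in P}\ell_e(1)$ and $K=4n^d$. Used paths satisfy $h_P\le\ell_P+\nu\le\ell_P^++\nu\le n^dh_P$. So if $h_Q>Kh_P$, then nobody moves from $P$ to $Q$, and $\hat g_{QP}/\ell_Q\ge3/4$.

Fix a used path $P$ and let $J=1000$. Let $\mathcal S_j=\{Q:h_Q\le K^jh_P\}$, and let $q_j$ be the fraction of agents in $\mathcal S_j$. For $0\le j<J$, the set $\mathcal S_j$ has $b\ge\frac34\eta(1-q_J)$ and $\mu\le\eta(q_{j+1}-q_j)$. Apply Lemma~\ref{lem:growth}(a) to these sets with $\xi=1/(10(J+1)n)$, and sum over $j$. If $P$ is used at time $T=\lceil C\ln n/\eta\rceil$, then
\[
\frac1T\sum_{t<T}(1-q_J(t))\le\frac{44}J+\frac{4\ln(n/\xi)}{\eta T}\le\frac1{10}.
\]
The complement of $\mathcal S_{J+1}$ has $\mu\ge\frac34\eta q_J$ and $b\le\eta(1-q_J)$. By Lemma~\ref{lem:growth}(b), it is unused at time $T$. With probability at least $0.9$, this holds for all $P$ at once. Then $\Lambda\le\ln(n^dK^{J+1})=\Oh(d\log n)$.

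\emph{Phase 2: reaching $\Lambda=\Oh(d)$.} Let $\kappa$ be a small constant and $T=\lceil Cd\ln n/\eta\rceil$, with $C$ large in terms of $\kappa$. Call a round $t<T$ \emph{good} if $M_t\le\kappa H_t$ and $\Psi(x(t))\ge\kappa\Psi(x(T))$. By Corollary~\ref{cor:old} and $M\le\sqrt{DH}$, each condition fails in at most $\kappa T$ rounds in expectation. So with probability at least $0.9$, all but $20\kappa T$ rounds are good.

Let $y\preceq x(T)$ attain $\Psi^*(x(T))$, and suppose that $\Lambda(x(T))>C'd$ for a large constant $C'$. In a good round, we then have $\nu\le\kappa H$ and $\kappa^{-d}L(y)\le\kappa H$. An edge with $x_e+1\le y_e/\kappa$ has $\ell_e^+\le\kappa^{-d}\ell_e(y_e)$, and every other edge has $y_e\le2\kappa x_e$. Hence,
\[
\frac1n\sum_Py_P\,\ell_P^+\le\kappa^{-d}L(y)+2\kappa L^+\le7\kappa H.
\]
So all but a $14\kappa$-fraction of $y$ lies on paths with $\ell_P^+\le H/2$. Half of the agents have $\ell^+\le6H$, which implies $\av{(\ell-7H)_+}\le2M$. Thus, Lemma~\ref{lem:rates} applies with $z=H/2$, $Y=7H$ and $\beta\ge H/4$. These paths have $b_P\ge\eta/28$ and $\mu_P\le4\kappa\eta$. Altogether,
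\[
\frac1n\sum_Py_P\sum_{t<T}(b_P/3-11\mu_P)\ge\eta T\left(\frac1{84}-\Oh(\kappa)\right).
\]
All paths of $y$ are used at time $T$. By Lemma~\ref{lem:growth}(a) and a union bound over the initially used paths, the left side is at most $\ln(10n^2)$ with probability at least $0.9$. So $\Lambda(x(T))\le C'd$ with probability at least $0.8$.
\end{proof}

Together with Corollary~\ref{cor:old}, this gives our first bound.

\begin{corollary}\label{cor:add}
The expected number of bad rounds is $\Oh(d^2\log n+d^2/(\epsilon^2\delta))$.
\end{corollary}

\section{Fast Convergence to Approximate Equilibria}

\begin{theorem}\label{thm:main}
In every symmetric congestion game and from every initial state, the expected number of rounds in which the \IP\ is not at a $(\delta,\epsilon,\nu)$-equilibrium is
\[
\Oh\left(d^2\log n+\frac{d^2}{\epsilon^2\delta}\cdot\min\left\{1,\ \sqrt{d\epsilon}\,\bigl(1+\delta^{1/5}\sqrt{\log n}\bigr)\right\}\right).
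\]
\end{theorem}

By Corollary~\ref{cor:add}, we may assume $d\epsilon\le1/4$. We may also assume $\delta\ge1/(2n)$, since all smaller values define the same equilibria. We count the bad states with $H$ in each dyadic interval separately. Scaling all latencies and $\nu$ does not change the protocol, so we consider the interval $1\le H<2$.

\subsection{Large Gains Force Migration}

Fix a state $x$ with $1\le H<2$. For a real vector $v\ge0$ on its used paths, let $|v|=\sum_Pv_P$ and $v_e=\sum_{P\ni e}v_P$. Define
\[
\Omega(v)=\sum_e\int_0^{v_e}\ell_e(\max\{x_e+1,\lceil r\rceil\})\,\mathrm dr,\qquad\beta(z)=\av{(\min\{\ell,14\}-z-\nu)_+}.
\]
The function $\Omega$ is convex. The next lemma says that if many agents pay more than $z$, and there is room for many agents at a price below $z$, then many agents move soon.

\begin{lemma}\label{lem:window}
Let $0<\gamma\le1$, $\beta(z)\ge\gamma$ and $z|v|-\Omega(v)\ge\gamma n$. Start in $x$, and let $\sigma$ be the first time $t$ with $\eta(M_0+\dots+M_t)\ge10^{-3}\gamma/d$. Then $\mathbb P[\sigma<W]\ge1/2$ for $W=\lceil C\ln n/(\eta\gamma)\rceil$.
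\end{lemma}

\begin{proof}
Suppose not, and stop the process at time $\min\{\sigma,W\}$. The executed rounds satisfy $\sum_t\eta M_t<10^{-3}\gamma/d$.

First, we show that $\beta(z)$ stays large. Assign to each agent the least latency it has had so far, or zero once it has moved. By (\ref{eq:el}), the sum of these values falls in a round by at most $d+1$ times the total latency of the moving agents. Its expected total decrease is thus at most $2\cdot10^{-3}\gamma n$. So with probability at least $0.9$, we have $\beta(z)\ge\gamma/2$ throughout.

Next, fix a used path $P$. As long as $\ell_P^+\le z$ and $\beta(z)\ge\gamma/2$, Lemma~\ref{lem:rates} gives $b_P\ge\eta\gamma/28$ and $\mu_P\le2\eta M/\gamma$. These death rates sum to less than $0.1$, so a given agent on $P$ stays there with probability at least $0.9$. By Lemma~\ref{lem:growth}(a) with $\xi=0.1$, the two conditions therefore persist for $W$ executed rounds with probability at most $0.2$. Hence, with probability at least $0.5-0.1-0.2=0.2$, we have $\ell_P^+>z$ at some time.

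Let $u_e$ be the largest load of $e$ in the stopped process. For $r\in(0,1]$, let $\bar\ell_e(r)=\ell_e(\max\{x_e+1,\lceil rv_e\rceil\})$. Every used path satisfies
\[
0.2\Bigl(z-\sum_{e\in P}\bar\ell_e(r)\Bigr)\le\mathbb E\sum_{e\in P}\bigl(\ell_e(u_e+1)-\bar\ell_e(r)\bigr)_+.
\]
Multiply by $v_P$, sum over $P$, and integrate over $r$. Using (\ref{eq:el}), we obtain
\begin{align*}
0.2\,(z|v|-\Omega(v))&\le\mathbb E\sum_e\sum_{i\ge1}\bigl(\ell_e(u_e+1)-\ell_e(\max\{x_e+1,i\})\bigr)_+\\
&=\mathbb E\sum_e\sum_{j=x_e+2}^{u_e+1}(j-1)\bigl(\ell_e(j)-\ell_e(j-1)\bigr)\ \le\ d\,\mathbb E\sum_e\sum_{j=x_e+2}^{u_e+1}\ell_e(j).
\end{align*}
The last double sum is at most $\sum_tU_t$, since each new record load is reached through an arrival. By Lemma~\ref{lem:drift}, the right side is at most $0.02\,\gamma n$, a contradiction.
\end{proof}

\subsection{The Potential Remaining in a Bad State}

Let $R=\sqrt{d/\epsilon}$ and $\rho=d/R=\sqrt{d\epsilon}\le1/2$. For a state $y$, let $y^{\rm l}$ be its restriction to the paths with $y_P>R$, and let $y^{\rm s}=y-y^{\rm l}$. To a bad state $x$ with $1\le H<2$ we attach the following quantities.
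\begin{itemize}
\item Cheap type: $w=\ell$, $r=R$, and $m=1$.
\item Expensive type: $w=\ell^+$, $r=\sqrt R$, and $m$ is the least power of two with $m\ge\max\{\delta,\epsilon,|x^{\rm l}|/n\}$.
\end{itemize}
In both cases, put $\bar w=\av w\le6$ and
\[
\Sigma=rs+m(\rho+\nu),\qquad K=\frac1n\max_{|v|\le mn}\bigl(\bar w|v|-\Omega(v)\bigr).
\]
Let $G$ be the least power of two with $G\ge\Sigma+K$. The \emph{class} of $x$ consists of its type, $m$ and $G$. We call $x$ \emph{fast} if $K>100\Sigma$, and \emph{slow} otherwise.

\begin{lemma}\label{lem:gap}
Every state $y\preceq x$ satisfies $\Phi(x)-\Phi(y)\le6Gn\max\{1,|y^{\rm l}|/(mn)\}$.
\end{lemma}

\begin{proof}
Write $w_e=\ell_e(k_e)$, where $k_e$ is $x_e$ or $x_e+1$ according to the type. By monotonicity,
\[
\sum_{j\le y_e}\ell_e(j)-\sum_{j\le x_e}\ell_e(j)+x_ew_e\ \ge\ \sum_{j\le y_e}\ell_e(\max\{k_e,j\})\ \ge\ y_e^{\rm s}w_e+\sum_{j\le y_e^{\rm l}}\ell_e(\max\{k_e,j\}).
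\]
The last sum falls short of the term of $e$ in $\Omega(y^{\rm l})$ by at most $x_e(\ell_e^+-\ell_e)\le d\ell_e^+$. If that term is not zero, it is at least $R\ell_e^+$. So we lose at most a $\rho$-fraction of it. Summing over the edges gives
\[
\Phi(x)-\Phi(y)\le\sum_Py_P^{\rm s}(\bar w-w_P)+\rho\,\bar w|y^{\rm l}|+(1-\rho)\bigl(\bar w|y^{\rm l}|-\Omega(y^{\rm l})\bigr).
\]
We have $y_P^{\rm s}\le Rx_P$. Hence, the first term is at most $Rns$ for the cheap type and, by Cauchy--Schwarz, at most $\sqrt R\,ns$ for the expensive type. By convexity of $\Omega$, the last bracket is at most $Kn\max\{1,|y^{\rm l}|/(mn)\}$.
\end{proof}

\begin{lemma}\label{lem:fast}
A fast state satisfies the assumptions of Lemma~\ref{lem:window} with $\gamma=G/33$.
\end{lemma}

\begin{proof}
We have $K\le m\bar w\le6m$ and $\Sigma\ge\epsilon$, so $m>2\epsilon$. Also, $G\le2.02K\le13$. Let $v$ attain $K$, and let $z=\bar w-K/(2m)$. Then $z|v|-\Omega(v)\ge Kn/2$. It remains to show $\beta(z)\ge K/16$.

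For the cheap type, $\beta(z)\ge L-s-z-\nu\ge K/2-\Sigma$. For the expensive type, either $\delta>m/2$ or $m/2<|x^{\rm l}|/n\le m$. In the first case, the agents on expensive paths give $\beta(z)\ge\frac m4(L^+-z)=K/8$. In the second case, (\ref{eq:el}) shows that paths with $x_P>R$ have
\[
\min\{\ell_P,14\}\ge(1-\rho)\min\{\ell_P^+,L^+\}\ge L^+-(L^+-\ell_P^+)_+-6\rho.
\]
Hence, $\beta(z)\ge\frac m2(L^+-z)-s-m(6\rho+\nu)\ge K/4-6\Sigma$.
\end{proof}

\subsection{Counting the Bad Rounds}\label{sec:count}

Fix a class and let $u_0=6Gn$. By Lemma~\ref{lem:gap}, after a visit to the class, later visits have a potential that is lower by at most $u_0$. Between visits, however, the potential may fall by $u_0/m$ and rise again. The next lemma shows that this costs only a small power of $1/m$.

Let $\Theta_t$ be the largest potential of a state of the class visited up to time $t$. From the first visit on, define
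\[
u_t=\max\{u_0,\ 2u_0+\Theta_t-\Phi(x(t))\}.
\]
Then $u_t\le3u_0/m$ always, and $2u_0\le u_t\le3u_0$ at every visit. The \emph{progress} of round $t$ is $\min\{G,\eta D_{u_0}(x(t))\}$ if $u_0<u_t\le4u_0$, and zero otherwise. Let $\alpha=1/20$.

\begin{lemma}\label{lem:progress}
The expected total progress is $\Oh(Gm^{-\alpha})$.
\end{lemma}

\begin{proof}
If $u_t=u_0$, then $u_{t+1}\ge u_t$. If $u_t=u>u_0$, then $u_{t+1}\ge(u+V-F)_+$. By concavity,
\[
u_{t+1}^\alpha\ge(u+V)^\alpha-F(u+V)^{\alpha-1}\ge u^\alpha+(\alpha V-F)(u+V)^{\alpha-1}.
\]
Lemma~\ref{lem:drift} with the weight $(u+V)^{\alpha-1}$ gives
\[
\Ex{u_{t+1}^\alpha}-u^\alpha\ge(\alpha-22\lambda)\,\Ex{V(u+V)^{\alpha-1}}\ge0.
\]
For $u\le4u_0$, this increase is at least $c\,u_0^{\alpha-1}\Ex{\min\{V,u_0\}}$. By Fact~\ref{fact:min} in the appendix, that is at least $c\,u_0^{\alpha-1}\min\{u_0,\eta nD_{u_0}\}$. The total increase is at most $(3u_0/m)^\alpha$.
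\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $u_0\ge ns+\nu$ because $mn\ge1/2$. Moreover, $\epsilon\le s\le G$ and $s,\nu=\Oh(1)$. By Lemma~\ref{lem:bad}, every visit to the class therefore makes progress at least $c\eta\delta(s^2+\epsilon\nu)$.

\emph{Slow states.} Here $\max\{r\epsilon,m\rho\}\le G\le202\Sigma$. So one of $G=\Oh(rs)$, $G=\Oh(m\rho)$ and $G=\Oh(m\nu)$ holds. In these cases $G/(s^2+\epsilon\nu)$ is $\Oh(r^2/G)$, $\Oh(m\rho/\epsilon^2)$ and $\Oh(m/\epsilon)$, respectively. The second case occurs for $\Oh(1)$ values of $G$, and the third for $\Oh(\log(2/\epsilon))$ values. Summing Lemma~\ref{lem:progress} over $G$, the expected number of slow rounds with a given type and $m$ is
\[
\Oh\left(\frac{m^{-\alpha}}{\eta\delta}\left(\frac r\epsilon+\frac{m\rho}{\epsilon^2}+\frac{m\log(2/\epsilon)}{\epsilon}\right)\right).
\]
The cheap type has $m=1$ and $r=R$. The expensive type has $m\ge\epsilon$, and so $\sum_mm^{-\alpha}r=\Oh(\epsilon^{-\alpha}\sqrt R)=\Oh(R)$. In total, there are $\Oh(\sqrt d\,\epsilon^{-3/2}/(\eta\delta))$ slow rounds.

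\emph{Fast states.} Fix a class. At each fast visit that is not yet covered, open a window of $W=\Oh(\log n/(\eta G))$ rounds. By Lemmas~\ref{lem:window} and~\ref{lem:fast}, the time $\sigma$ lies in the window with probability at least $1/2$.

In one round, $\Phi$ rises by at most $U$, and $nL$ rises by at most $(d+1)U$. Also, $\Phi$ falls by at most the total latency of the moving agents. By Lemma~\ref{lem:drift} and Markov's inequality, with probability at least $0.9$ we have $L\le3$ and $\sum|\Delta\Phi|\le u_0/2$ from the opening of the window up to time $\sigma$. Then $u_0<u_t\le4u_0$ in these rounds. By Fact~\ref{fact:M}, each of them makes progress at least $c\eta\min\{M_t,G\}^2$.

By the definition of $\sigma$, we have $\sum_{t\le\sigma}\eta\min\{M_t,G\}\ge cG/d$. By Cauchy--Schwarz, the expected progress of a window is thus at least $c(G/d)^2/(\eta W)\ge cG^3/(d^2\log n)$. We apply Lemma~\ref{lem:progress} once to the windows and once to the single visits. The expected number of fast rounds in the class is
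\[
\Oh\left(\frac{m^{-\alpha}}\eta\min\left\{\frac{d^2\log^2n}{G^3},\ \frac G{\epsilon^2\delta}\right\}\right).
\]
The sum over $G$ and $m\ge\delta$ is $\Oh(\delta^{-\alpha}(\epsilon^2\delta)^{-3/4}\sqrt{d\log n}/\eta)$.

\emph{All scales.} We have shown that, from any initial state, each dyadic interval for $H$ accounts for
\[
\Oh\bigl(d^{3/2}\epsilon^{-3/2}(\delta^{-1}+\delta^{-4/5}\sqrt{\log n})\bigr)
\]
bad rounds in expectation. By Theorem~\ref{thm:coarse}, after $\Oh(d^2\log n)$ expected rounds we reach a state $x$ with $\Lambda(x)\le Cd$. Afterwards, $\Psi^*(x)\le H\le(d+1)\Psi$. By the maximal inequality, $H$ ever exceeds $2^j\Psi^*(x)$ with probability at most $(d+1)e^{Cd}2^{-j}$. So $\Oh(d)$ intervals are visited in expectation. The theorem follows from the strong Markov property.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We describe strategies as arbitrary sets of edges. To obtain a network, put all edges in series, give each a parallel bypass, and add the same tiny constant latency to the edge and its bypass. This adds a negligible common constant to all paths, and the new paths are never sampled. The symbols introduced in each subsection are local to it.

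\subsection{The Approximation Parameters}

\begin{theorem}\label{thm:lower}
For every fixed $d$ there is a constant $C$ such that the following holds. Let $\epsilon,\delta\le1/2$ and $k=\lceil\ln(1/(\epsilon\delta))\rceil^2$, and suppose that $\max\{\epsilon,\delta\}\le k^{-C}$. Then there is a symmetric network congestion game with $n\le1/(\epsilon\delta)$ agents and $\nu=0$, and an initial state, such that with probability at least $1/2$ the first $k^{-C}\epsilon^{-3/2}\delta^{-1}$ states are all bad.
\end{theorem}

The game is a chain of stages, each with about $\epsilon^{-1/2}$ agents. A stage contains a \emph{seed}, a path with few agents whose latency is about $\sqrt\epsilon$ below average. The seed cannot grow, because one more agent would overload the \emph{gates} that it shares with \emph{blocker} paths. When the blockers leave, the seed grows and evicts the \emph{piston} paths. Their departure makes about $1/\epsilon$ agents on \emph{worker} paths cheap. It also starts a \emph{timer} path, which evicts the next blockers after about $1/\epsilon$ rounds. The workers are reset and reused.

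\begin{proof}
Let $F=k^{C_0}$, where $C_0$ is a large constant and $C$ is much larger than $C_0$. The notation $\Ot$ hides powers of $k$ that do not depend on $C_0$ or $C$, and $o(1)$ refers to $k\to\infty$. ``With high probability'' means $1-e^{-\Omega(k)}$, which permits union bounds over all paths and time intervals below.

\paragraph{The construction.} Let
\begin{gather*}
a=k\epsilon,\quad a'=a+3\epsilon,\quad J=\lceil\epsilon^{-1/2}\rceil,\quad h=Ja'+4a,\quad f=2k^8h+Ja',\quad\rho=f/k^2,\\
S=\lfloor1/(k^5f)\rfloor,\quad B=k^3S,\quad n=\lfloor JS/(4\delta)\rfloor,\quad N=\lfloor n/(FS)\rfloor.
\end{gather*}
Up to powers of $k$, the numbers $h,f,\rho,1/S$ are $\sqrt\epsilon$, and $1/n$ is $\epsilon\delta$. In particular, $1/n=\Ot(\epsilon/F)$. Also, $N\ge4J$.

There is a \emph{reservoir} path with constant latency $1$. Each stage $i=0,\dots,N$ has a seed $P_i$, a timer $Z_i$, $k^3$ blockers, $k^8$ pistons, and a group of $J$ workers. Two stages have the same group if and only if they agree in $\lfloor i/(4J)\rfloor$ and in $i\bmod4$.

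Let $\ramp(X,b)$ be a differentiable non-decreasing function that is $0$ up to load $X$ and $b$ from load $2X$ on, with slope at most $2b/X$. Let $\step(X,b)$ rise similarly between $X$ and $X+1$. We call an edge \emph{low} or \emph{high} if this function is $0$ or $b$. The edges are as follows, with one edge for each choice of users.
\begin{center}
\begin{tabular}{lll}
edge&users&variable part\\\hline
gate&a blocker of stage $i$; one of $P_i,P_{i+1}$&$\step(B+k^2,\rho)$\\
blocker push&$Z_{i-1}$; all blockers of stage $i$&$\ramp(k^7S/10,2a)$\\
piston push&$P_i$; a piston of stage $i$&$\ramp(kS,2h)$\\
on-switch&all pistons of stage $i$; $Z_i$&$\ramp(k^8S/10,4a)$\\
on-switch&all pistons of stage $i$; a worker of stage $i$&$\ramp(k^8S/10,a')$\\
off-switch&$P_{i+2}$; a worker of stage $i$&$\ramp(kS,a')$\\
two private edges&a seed&$\step(k^2,2kf)$, $\ramp(k^2S,2a)$\\
two private edges&a timer&$\ramp(k^6S,2a)$, $\ramp(k^7S,2a)$\\
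private edge&a piston or a worker&$\ramp(S,2a)$
\end{tabular}
\end{center}
Users from missing stages are omitted, and the gates of stage $N$ that lack $P_{N+1}$ have their step at $B$. We add the constant $4b$ to each ramp and $4bX$ to each step. Then the elasticity is at most $1$, and $\nu=0$. On every path these constants sum to $\Oh(1/k)$. So a further private constant edge can make the latency of each path equal to
\[
1-a-\theta+(\text{sum of its variable parts}).
\]
Here $\theta$ is $0$ for blockers, $h$ for pistons, $4a$ for timers, $f+2kf$ for seeds, and, for a worker, $a'$ times the number of its stages.

Initially, seeds have size $k^2$, blockers $B$, timers $k^6S$, and pistons and workers $S$. The exception is stage $0$, whose blockers and pistons are empty and whose seed has size $k^2S$. All other agents use the reservoir.

\paragraph{The invariants.} Let $t_0=0$, and let $t_i$ be the first time at which $Z_{i-1}$ has size at least $k^7S/20$. \emph{Period} $i$ is $[t_i,t_{i+1})$. During it, the stages $j>i$ are \emph{waiting} and the stages $j<i$ are \emph{finished}. The \emph{active} paths are those of stage $i$, the timer $Z_{i-1}$, and the workers of stages $i-2$, $i-1$ and $i$. We claim that the following hold until time $t_N$.
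\begin{enumerate}
\item In a waiting stage, the seed has size exactly $k^2$. At most $k$ blockers have a size other than $B$, and none deviates by more than $3k$. Pistons have size in $[S/2,4S]$, and the timer has size at most $4k^6S$.
\item In a finished stage, pistons are empty, blockers have size at most $B/4$, and the seed has size at least $2kS$. Unless the timer is active, it has size at least $k^7S/2$.
\item Seeds have size in $[k^2-k,4k^2S]$, timers in $[k^6S/2,4k^7S]$, and workers in $[S/2,12S]$. Blockers have size at most $3B$, and pistons at most $4kS$. Every period lasts $\Oh(\log k/a)$ rounds.
\end{enumerate}
We stop the process at $t_N$ or at the first violation, and show that a violation has probability $o(1)$.

The invariants have the following consequences. Only $\Ot(n/F)$ agents are outside the reservoir, and all latencies are $1\pm\Ot(\sqrt\epsilon)$. They are $1\pm\Oh(a)$, except on waiting seeds, on the active seed and pistons, and on blockers with a high gate. The active paths satisfy $\sum x_X|\ell_X-1|=\Ot(1)$. Used paths that are neither active nor waiting seeds have latency at least $1-a$. Waiting seeds have $\ell^+>1+3f$, since at least $k^3-k$ of their gates would be high with one more agent.

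\paragraph{Step 1: rates and sizes.} Let $\xi_t$ be $\sqrt\epsilon$ times the fraction of agents with latency at least $1+\rho/2$. Moves to the reservoir give $D_t\ge c\sqrt\epsilon\,\xi_t$. In every state, $|\Phi-n|$ is $\Ot(\sqrt\epsilon)$ times the number of agents outside the reservoir. By a Chernoff bound, this number has expectation $\Ot(n/F)$ also at the stopping time. So Lemma~\ref{lem:drift} gives
\begin{equation}\label{eq:xi}
\Ex{\textstyle\sum_t\xi_t}=\Ot(1/F).
\end{equation}
We may therefore assume $\sum_t\xi_t\le F^{-1/2}$.

The gain $g_{XY}$ exceeds $\ell_X-\ell_Y^+$ by the increments of the shared edges. These sum to $\Ot(\epsilon)$, plus at most $\rho$ for a blocker and a seed that share a gate. Only $\Ot(S)$ agents share a gate with a given path. Hence, every path $X$ other than the reservoir and the waiting seeds has
\[
b_X=(1\pm o(1))\,\eta(1-\ell_X^+)_++\Ot(\epsilon/F+\xi_t),\qquad\mu_X=(1\pm o(1))\,\eta(\ell_X-1)_++\Ot(\epsilon/F).
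\]
The expected number of agents entering or leaving $X$ in a round is $o(1)$. With high probability, it is always less than $k$.

Apply the martingale Chernoff bound to the arrivals and departures, weighted by $1/x_X$. With high probability, on every interval in which $x_X\ge k^2/2$, the change of $\ln x_X$ is $\sum(b_X-\mu_X)\pm\frac1{10}(1+\sum(b_X+\mu_X))$. Now let $g\ge\epsilon$ and $Y\ge k^2$, and let $X$ have sizes $x$ and $x'$ at the two ends of an interval of $\Delta$ rounds. Considering the last time at which the size crosses $Y$, we obtain three rules.
\begin{enumerate}
\item[(R1)] If $\ell_X\ge1+g$ whenever $x_X\ge Y$, then $x'\le2\max\{Y,xe^{-\eta g\Delta/2}\}$.
\item[(R2)] If $\ell_X^+\le1-g$ whenever $x_X<Y$, and $x\ge k^2-k$, then $x'\ge\frac12\min\{Y,xe^{\eta g\Delta/2}\}$.
\item[(R3)] If $\ell_X^+\ge1-g$ whenever $x_X\ge Y$, then $x'\le2\max\{Y,x\}e^{2\eta g\Delta}$.
\end{enumerate}
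Rules (R1) and (R2) with $g=a$ give the claimed bounds for waiting pistons and timers, and the lower bounds for timers and workers in the third invariant. Rule (R1) also gives the upper bounds for timers, seeds, pistons and blockers, with $Y=2k^7S$, $2k^2S$, $2kS$ and $B+1$, respectively.

\paragraph{Step 2: waiting blockers.} A waiting blocker $Q$ has latency $1-a$ up to size $B$, and $1-a+2\rho$ above. Call a departure at size at most $B$, or an arrival at size at least $B$, a \emph{disturbance}. The other path in a disturbance must be active. In particular, an overloaded waiting blocker sends no agents to a full one, because the gain is zero. So $Q$ suffers $\Ot(B/n)$ disturbances per round in expectation.

Let $\phi=|x_Q-B|\ge1$, and let $A$ be the number of arrivals if $x_Q<B$, or of departures if $x_Q>B$. Then $\eta aB/2\le\Ex A=o(1)$. The new deviation $\phi'$ is at most $|\phi-A|$ plus the number of disturbances, which is independent of $A$. Hence,
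\[
\Ex{2^{\phi'}}\le2^\phi\,(1-\Ex A/3)\,(1+\Ot(B/n))\le2^\phi(1-caB).
\]
An excursion from size $B$ starts with $\phi\le k$. With high probability, it stays below $3k$ and ends within $\tau=k^2/(aB)$ rounds. In $\tau$ rounds, a stage suffers $\Ot(\tau B/n)=\Ot(\delta)\le1$ disturbances in expectation, and thus at most $k$ with high probability. This proves the invariant for waiting blockers.

\paragraph{Step 3: seeds.} A waiting seed has latency at most $1-a-f$, and only seeds can have less. So it can lose agents only to the active seed. This requires one of its gates to be high, as otherwise it has the least possible latency. The blocker at that gate has more than $B$ agents, with latency at least $1+\rho/2$. Thus, there are $\Ot(n\xi_t)$ such seeds, and each loses an agent with probability $\Ot(1/n)$.

In period $i$, all latencies are at most $1+a+k^3\rho$. A seed $P_j$ with $j\ge i+2$ has gates to two waiting stages, so $\ell^+\ge1-a-f+(2k^3-2k)\rho$. It therefore gains no agents. The seed $P_{i+1}$ can gain only agents with latency at least $1+\rho/2$, which happens with probability $\Ot(\xi_t)$. By (\ref{eq:xi}), the probability that any waiting seed ever changes is $\Ot(1/F)$.

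At size at most $k^2$, the active seed also has latency at most $1-a-f$ and loses no agents. So its size stays at least $k^2-k$.

\paragraph{Step 4: the course of period $i$.} For $i\ge1$, the following happen in order, each within $\Oh(1/a)$ rounds, and then remain true.
\begin{itemize}
\item The timer $Z_{i-1}$ reaches size $k^7S/2$ by (R2). The blocker push of stage $i$ is now high.
\item The blockers of stage $i$ have latency at least $1+a$, and fall to size $B/4$ by (R1). All gates of $P_i$ are now low.
\item The seed $P_i$ reaches size $kS/4$ by (R2) with $g=Ja'$ and $Y=kS/2$, since its off-switches are still low. It then reaches size $2kS$ by (R2) with $g=a$ and $Y=k^2S$. Its piston pushes and off-switches are now high.
\item The pistons have latency at least $1+h/2$. By Lemma~\ref{lem:growth}(b), they become empty within $\Oh(k/h)$ rounds with high probability. The on-switches of stage $i$ are now low.
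\end{itemize}
In period $0$, stage $0$ is in this final condition from the start.

The timer $Z_i$ starts the period with size at most $4k^6S$, and has $\ell^+\ge1-3a$ from size $2k^6S$ on. By (R3), the period lasts $\Omega(\log k/a)$ rounds. So the four events occur before it ends, which proves the second invariant. By (R2), the period lasts $\Oh(\log k/a)$ rounds.

The workers of stage $i$ have size at most $4S$ at time $t_i$, and have $\ell^+\ge1-3\epsilon$ from size $2S$ on. By (R3) and $\epsilon\log k/a=o(1)$, they stay below $12S$ during periods $i$, $i+1$ and $i+2$. From period $i+3$ until their next use, they have latency $1+a$ from size $2S$ on. By (R1), they are back to size at most $4S$ at time $t_{i+4}$ and stay there until that use. This proves all invariants.

\paragraph{Step 5: all states are bad.} In period $i$, the workers of stage $\max\{i-1,0\}$ have $\ell^+\le1-3\epsilon$. They carry at least $JS/2>\delta n$ agents. The waiting seeds lower $L$ by $\Ot(N\sqrt\epsilon/n)=\Ot(\epsilon/F)$, and so do all other paths together. Hence, $L\ge1-\epsilon$, and these workers are cheap. Finally, $t_N\ge N/a\ge k^{-C}\epsilon^{-3/2}\delta^{-1}$.
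\end{proof}

\subsection{The Number of Agents and the Elasticity}

\begin{theorem}\label{thm:lower2}
Let $\epsilon\le1/2$, $\delta\le1/4$ and $n\ge(2d)^C$. There is a symmetric network congestion game with $n$ agents and elasticity at most $d$, and an initial state, such that with probability at least $1/2$ the first $\Omega(d^2\log n)$ states are all bad.
\end{theorem}

\begin{proof}
For $d<100$, split the agents evenly between two links with constant latencies $1$ and $n^2$. The state is bad until the second link is empty, which takes $\Omega(\log n)$ rounds with probability $1-o(1)$.

For $d\ge100$, let $A=\lfloor n^{1/10}\rfloor$, $q=\lfloor d/20\rfloor$ and $\zeta=A^{-1/5}$. Arrange edges in $q$ rows and $A$ columns. An edge in row $j$ with load $u$ has latency $A^{-2j}\chi(\sqrt A\,u/n)^d$, where $\chi(r)=2r-r^2$ for $r\le1$ and $\chi(r)=1$ otherwise. A path of \emph{type} $j\le q$ consists of the first $j-1$ edges of one column and all of row $j$. A path of type $q+1$ is a whole column. Up to rounding, type $q+1$ starts with half of the agents and each other type with a $1/(2q)$-fraction, spread evenly over its paths.

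Let $p_j$ be the fraction of agents of type $j$, and let $\lambda_j=A^{-2j}\chi(\sqrt A\,p_j)^d$. Call a type $j\le q$ \emph{full} if $p_j\ge A^{-1/2}$. We consider at most $d^2\ln n$ rounds, and only while some type is full. We maintain that $p_j\ge A^{-3/4}$ for all $j$, and that the sizes of paths of equal type differ by at most a factor $2$.

Under these conditions, later types put at most $2n/A$ agents on an edge of row $j$. So its latency, with or without one more agent, is $(1\pm\zeta)\lambda_j$. The threshold $\nu=\sum_e\nu_e\le A^{-7d}$ is less than $\zeta$ times any path latency. Hence, the birth and death rates of a path are determined by its type up to $\Oh(\zeta)$. Every path has at least $n^{0.8}$ agents. By Chernoff bounds, with probability $1-o(1)$ its size changes in every round by a factor $1+b-\mu\pm\Oh(\zeta)$. Since $\zeta d^2\ln n=o(1)$, the balance is maintained.

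Let $j^*$ be the first full type, and let $\ell^*=\lambda_1+\dots+\lambda_{j^*}\ge A^{-2j^*}$. All later types have latency $(1\pm\Oh(\zeta))\ell^*$, and type $j^*$ has at least that. The earlier types hold at most a $qA^{-1/2}$-fraction of the agents. So every type $j>j^*$ has death rate $\Oh(\zeta)$. The same holds for a type $j<j^*$ with $p_j\le A^{-2/3}$, because then $A\lambda_j\le A^{-2q-1}$ and its latency is at most $(1+\Oh(\zeta))\ell^*$. This maintains $p_j\ge A^{-3/4}$.

It follows that type $j$ keeps a $1/(4q)$-fraction of the agents until the first time at which no earlier type is full. As death rates are at most $\eta$, it then stays full for $\Omega(\log n/\eta)$ further rounds. So some type is full during the first $\Omega(d^2\log n)$ rounds. In these rounds, type $q+1$ holds at least a third of the agents and has $\ell^+\le2\sum_j\lambda_j$. On the other hand, $L\ge\frac12\sum_jp_jA\lambda_j\ge\frac12A^{1/4}\sum_j\lambda_j$. So type $q+1$ is cheap.
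\end{proof}

\section{Conclusion}

The time that concurrent imitation spends outside approximate equilibria is bounded in terms of $n$, $d$, $\epsilon$ and $\delta$ alone. For constant $\epsilon$ and $\delta$, its worst case is $\Theta(d^2\log n)$. For fixed $d$ and polynomially many agents, it is $\epsilon^{-3/2}\delta^{-1}$ up to polylogarithmic factors, throughout the range of Theorem~\ref{thm:lower}. We have not determined these factors, nor the power of $d$ in the second term of Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} also does not cover constant $\delta$ with $\epsilon\to0$, or constant $\epsilon$ with $\delta\to0$.

\begin{thebibliography}{99}
\bibitem{ABFH} H.~Ackermann, P.~Berenbrink, S.~Fischer, and M.~Hoefer. Concurrent imitation dynamics in congestion games. arXiv:0808.2081, 2008. Journal version in \emph{Distributed Computing}, 2016.
\bibitem{ARV} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. On the impact of combinatorial structure on congestion games. \emph{J. ACM}, 2008.
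\bibitem{BFG} P.~Berenbrink, T.~Friedetzky, L.~A. Goldberg, P.~W. Goldberg, Z.~Hu, and R.~Martin. Distributed selfish load balancing. \emph{SIAM J. Comput.}, 2007.
\bibitem{CKV} L.~E. Celis, P.~M. Krafft, and N.~K. Vishnoi. A distributed learning dynamics in social groups. arXiv:1705.03414, 2017.
\bibitem{CL} P.-A. Chen and C.-J. Lu. Generalized mirror descents in congestion games. arXiv:1605.07774, 2016.
\bibitem{CS} S.~Chien and A.~Sinclair. Convergence to approximate Nash equilibria in congestion games. In \emph{Proc. SODA}, 2007.
\bibitem{FRV} S.~Fischer, H.~R\"acke, and B.~V\"ocking. Fast convergence to Wardrop equilibria by adaptive sampling methods. In \emph{Proc. STOC}, 2006.
\bibitem{FKS} D.~Fotakis, A.~Kaporis, and P.~Spirakis. Atomic congestion games: Fast, myopic and concurrent. \emph{Theory Comput. Syst.}, 2010.
\bibitem{KPT} R.~Kleinberg, G.~Piliouras, and \'E.~Tardos. Multiplicative updates outperform generic no-regret learning in congestion games. In \emph{Proc. STOC}, 2009.
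\bibitem{KDB} W.~Krichene, B.~Drigh\`es, and A.~Bayen. On the convergence of no-regret learning in selfish routing. In \emph{Proc. ICML}, 2014.
\bibitem{LA} J.~Lazarsfeld and D.~Alistarh. Simple opinion dynamics for no-regret learning. arXiv:2306.08670, 2023.
\bibitem{MKF} K.~Michou, M.~Kontalexi, and D.~Fotakis. Last-iterate equilibrium learning in symmetric congestion games under semi-bandit feedback. arXiv:2611.34861, 2026.
\bibitem{Ros} R.~W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Int. J. Game Theory}, 1973.
\bibitem{SV} A.~Skopalik and B.~V\"ocking. Inapproximability of pure Nash equilibria. In \emph{Proc. STOC}, 2008.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Useful Facts}

\begin{fact}\label{fact:min}
For all $u>0$, $\Ex{\min\{V,u\}}\ge\frac14\min\{u,\eta nD_u\}$.
\end{fact}

\begin{proof}
The variable $V$ is the sum of the independent gains $V_i$ of the agents, and $\sum_i\Ex{\min\{V_i,u\}}=\eta nD_u$. For $r\ge0$, we have $\frac12\min\{r,1\}\le1-e^{-r}\le\min\{r,1\}$. Hence,
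\[
\Ex{\min\{V,u\}}\ge u\Bigl(1-\prod_i\Ex{e^{-V_i/u}}\Bigr)\ge u\bigl(1-e^{-\eta nD_u/(2u)}\bigr)\ge\tfrac14\min\{u,\eta nD_u\}.\qedhere
\]
\end{proof}

\begin{fact}\label{fact:M}
For all $u>0$, $D_uL\ge\frac14\min\{M,u/n\}^2$.
\end{fact}

\begin{proof}
By Cauchy--Schwarz, the pairs with $\hat g_{PQ}\le u$ contribute at most $\sqrt{D_uL}$ to $M$. Since $\ell_P\le nL$ on used paths, the other pairs contribute at most $D_uLn/u$. If the claim failed, these contributions would be less than $M/2$ and $M/4$.
\end{proof}

\end{document}
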